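\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\noi}{\noindent}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rsc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\DD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
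\newcommand{\afr}{\mathfrak a}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\nfr}{\mathfrak n}
\newcommand{\qfr}{\mathfrak q}
\newcommand{\ufr}{\mathfrak u}

\title{Distinction of the Steinberg representation:\\
Prasad's conjecture in all characteristics\\
and a formula for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prasad's conjecture on the Steinberg representation is established for every connected reductive group and every separable quadratic extension of non-archimedean local fields, in any characteristic. It is deduced from a formula for the multiplicity of a unitary character in the Steinberg representation. The formula also holds for every symmetric pair over a non-archimedean local field of characteristic different from $2$, dyadic fields included.
\end{abstract}

\section*{Introduction}

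Let $F$ be a non-archimedean local field, $G$ the group of $F$-points of a connected reductive group $\bG$, and $\St$ the Steinberg representation of $G$. For a closed subgroup $H$ of $G$ and a smooth character $\chi$ of $H$, put
$$
m(H,\chi)=\dim\Hom_H(\St,\chi).
$$
We compute this number when $H$ is a symmetric subgroup.

The most studied case is that of a {\it Galois pair}: $G=\bH(E)$ and $H=\bH(F)$, where $\bH$ is a connected reductive $F$-group and $E/F$ is a separable quadratic extension. Prasad attached to these data a character $\omega$ of $H$ with $\omega^2=1$, whose definition is recalled in \S5.
\bigskip

\noi {\bf Conjecture} (\cite{Pr1}, Conjecture 3). {\it For $\bH$ quasi-split, $m(H,\omega)=1$, and $m(H,\chi)=0$ if $\chi\neq\omega$.}
\bigskip

It was extended to all $\bH$ in \cite{Pr2}. The case of ${\rm GL}(n)$ in characteristic $0$ is in \cite{AR}. Broussous and Court\`es \cite{BC} treated split groups with irreducible root system, for $E/F$ unramified and a large residue field. Court\`es then identified their character with $\omega$ \cite{C1} and dealt with split groups and tamely ramified extensions \cite{C2}. Matringe \cite{Ma} settled the inner forms of ${\rm GL}(n)$ in characteristic different from $2$. Beuzart-Plessis \cite{BP} proved the conjecture for all $\bH$ when $F$ has characteristic $0$, using a local trace formula. To our knowledge it has remained open in positive characteristic outside such special cases.

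Our first result has no hypothesis on $F$, $E/F$ or $\bH$. Write $\bH_\rsc$ for the simply connected cover of the derived group of $\bH$, and $H_\rsc=\bH_\rsc(F)$.
\bigskip

\noi {\bf Theorem 1.} {\it For every Galois pair, in every characteristic,
$$
\dim\Hom_{H_\rsc}(\St,\CC)=1,\qquad \Ext^i_{H_\rsc}(\St,\CC)=0\quad(i\geqslant1).
$$
If $\chi$ is a smooth character of $H$ trivial on the image of $H_\rsc$, then $m(H,\chi)$ is $1$ for $\chi=\omega$ and $0$ otherwise.}
\bigskip

For quasi-split $\bH$ the group $H_\rsc$ is generated by root subgroups, so every smooth character satisfies the condition and the conjecture follows. In general the condition cannot be omitted (see the end of \S5).
\medskip

Theorem 1 comes from a general formula. Let $\theta$ be an $F$-automorphism of $\bG$ with $\theta^2=1$. We assume one of the following:
\medskip

(S) the characteristic of $F$ is not $2$;
\smallskip

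(G) $\bG=\Res_{E/F}\bH_E$ and $\theta$ is Galois conjugation.
\medskip

\noi Let $H$ be any open subgroup of finite index in $G^\theta$. We suppose that $H$ meets the centre of $G$ in a compact group, which is no loss of generality (\S1).

A parabolic $F$-subgroup $\bQ$ is {\it $\theta$-split} if it is opposite to $\theta\bQ$. Let then $r(Q)$ be the semisimple $F$-rank of $\bM=\bQ\cap\theta\bQ$, and let $L=H\cap Q=H\cap M$. Let $\afr_L=X_*(\bA)\otimes\CC$, where $\bA$ is the maximal split central torus of $(\bM^\theta)^\circ$. The group $L$ acts on $\afr_L$ through a finite quotient. Define
$$
e(L,\chi)=\sum_{j\geqslant0}(-1)^j\dim\Hom_L\big({\textstyle\bigwedge^j}\afr_L,\chi\big).
$$
When $\bM^\theta$ is connected, this is $1$ if $\afr_L=0$ and $\chi_{\vert L}=1$, and $0$ otherwise.
\bigskip

\noi {\bf Theorem 2.} {\it Let $\chi$ be a unitary smooth character of $H$.}
\medskip

(a) {\it If no minimal parabolic $F$-subgroup of $\bG$ is $\theta$-split, then $m(H,\chi)=0$.}
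\smallskip

(b) {\it Otherwise $\Ext^i_H(\St,\chi)=0$ for all $i\geqslant1$, and
$$
m(H,\chi)=\sum_Q(-1)^{r(Q)}\,e(H\cap Q,\chi),
$$
where $Q$ runs over the finitely many $H$-conjugacy classes of $\theta$-split parabolic subgroups, $G$ included.}
\bigskip

Earlier work on general symmetric pairs assumes that the residue characteristic is odd. Wang and Zou \cite{WZ} bound $m(H,\chi)$ from above and show, under further hypotheses on the building, that the bound is attained. Shtotland \cite{Sh} gives a criterion for distinction when both $\bG$ and $\bG^\theta$ are split. For split $\bG$, part (a) is in \cite{Sh}, and it is closely related to Prasad's theorem on generic representations \cite{Pr3}. Theorem 2 leaves aside non-unitary characters, which can exist only when $(\bG^\theta)^\circ$ has isotropic centre. It also says nothing about higher Ext groups in case (a).

Here is an application in which the residue characteristic matters.
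\bigskip

\noi {\bf Corollary 3.} {\it Let $F$ have characteristic different from $2$, and put $N=\vert F^\times/F^{\times2}\vert$. Let $m_n$ be the sum of the numbers $\dim\Hom_{{\rm O}(V)}(\St_{{\rm GL}(V)},\CC)$ over the isometry classes of non-degenerate quadratic spaces $V$ of dimension $n$. Then}
$$
1+\sum_{n\geqslant1}m_nx^n=\frac{1+x}{(1-x)\big(1-(N-2)x+x^2\big)}\ .
$$
\medskip

In odd residue characteristic $N=4$, and we recover the value $m_n=(n+1)^2$ found in \cite{WZ}. Over a dyadic field the growth is exponential. For $F=\mathbb Q_2$ the sequence begins $8,\,49,\,288,\,1681$.
\medskip

The proof of Theorem 2 rests on the resolution of $\St$ by spaces of smooth {\it measures} on flag varieties. Only the open $H$-orbits contribute to the $H$-homology of these spaces, and the differentials, being push-forward maps, respect the open orbits. A cancellation among the terms and a rank inequality then show that $\St$ has no homology in positive degree. The multiplicity is therefore an Euler characteristic.

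The filtration by orbits goes back to \cite{BZ}. It was used homologically for symmetric spaces in \cite{BD} and \cite{Y}, and for the Steinberg representation in \cite{Ma}. Resolutions by induced representations are the tool with which Dat \cite{Da} and Orlik \cite{Or} computed extensions of generalized Steinberg representations. For Galois pairs in characteristic $0$, the alternating sum of Theorem 2 was obtained from character theory, and evaluated, in \cite{BP}. We evaluate it directly in \S5, in all characteristics, with the help of a lemma proved in the appendix.

\section{Notation: groups and involutions}

Algebraic groups are written in boldface, their groups of $F$-points in italics, and their Lie algebras in gothic. Parabolic subgroups and cocharacters are defined over $F$ unless otherwise stated. We fix a uniformizer $\pi_F$ and put $\hfr=\gfr^\theta$. A cocharacter $\lambda$ of $\bG$ defines a parabolic subgroup $\bP(\lambda)=\bM(\lambda)\ltimes\bU(\lambda)$. The Lie algebras of these three groups are the sums of the weight spaces of $\lambda$ with weights $\geqslant0$, $=0$ and $>0$ respectively (\cite{CGP}, \S2.1).
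\medskip

Let $\Delta$ be the set of relative simple roots of $\bG$. Conjugacy classes of parabolic subgroups are indexed by their {\it types} $I\subset\Delta$, the minimal ones having type $\emptyset$. We write $Y_I$ for the compact $F$-manifold of parabolic subgroups of type $I$. It is the set of $F$-points of a smooth irreducible variety, and every non-empty Zariski open $F$-subvariety meets $Y_I$ in a dense subset.

There is an involution $\iota$ of $\Delta$ such that, for $\bQ$ of type $I$, the parabolic subgroups opposite to $\theta\bQ$ have type $\iota I$. If $\iota I=I$, we let $p(I)$ be the number of two-element orbits of $\iota$ in $\Delta\setminus I$.
\medskip

Our assumption on the centre means that $\theta$ fixes pointwise no non-trivial central split torus. To reduce to this situation in case (S), let $\bA$ be the largest such torus. Since $A$ acts trivially on $\St$, we may suppose that $\chi$ is trivial on $H\cap A$, and pass to $\bG/\bA$. The image of $H$ is open of finite index in $(G/A)^\theta$, because for $g$ above that group $g^{-1}\theta(g)$ lies in the finite $2$-torsion subgroup of $A$. In case (G) one divides $\bH$ by its maximal split central torus.

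\begin{lemma}\label{basic}
{\rm (i)} Every parabolic subgroup $\bQ$ is of the form $\bP(\lambda)$, with $\lambda$ and $\theta\lambda$ commuting.

{\rm (ii)} If $\mathbf K$ is one of the groups $\bG$, $\bM(\lambda)\cap\bM(\theta\lambda)$, $\bQ\cap\theta\bQ$, then $\mathbf K^\theta$ is smooth with Lie algebra $\mathfrak k^\theta$. In the first two cases $(\mathbf K^\theta)^\circ$ is reductive.

{\rm (iii)} The group $H$ has finitely many orbits in each $Y_I$.
\end{lemma}

\noi {\it Proof}. In case (S), the group $\bQ$ contains a $\theta$-stable maximal split torus (\cite{HW}, Lemma 2.4), which gives (i). Parts (ii) and (iii) are \cite{CGP}, A.8.10 and A.8.12, and \cite{HW}, Corollary 6.16.

In case (G), view the parabolic subgroups and cocharacters of $\bG$ as those of $\bH_E$. Then (ii) is Galois descent. The $F$-form of $\bQ\cap\theta\bQ$ is a smooth connected subgroup of $\bH$ of maximal rank. It contains a maximal $F$-torus of $\bH$, and we take $\lambda$ in this torus, which gives (i).

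Over a separable closure, $\Res_{E/F}(\bH_E/\bQ)$ is a product of two flag varieties of $\bH$, so $\bH$ has finitely many orbits on it. The stabilizer of an $F$-point is an extension of a connected reductive group by a split unipotent group. Its $H^1$ is therefore finite (\cite{BT}; \cite{Se}, III.4.3), and (iii) follows. $\square$

\section{The Steinberg representation and homology}

For $I\subset I'$ there is a projection $Y_I\to Y_{I'}$. The representation $\St$ is the quotient of $C^\infty(Y_\emptyset)$ by the sum of the $C^\infty(Y_{\{\alpha\}})$, $\alpha\in\Delta$, and it is self-dual. We use the following classical result.

\begin{theorem}[\cite{BS}, \S3; see also \cite{BW}, Chapter X]
The pull-back maps, taken with the usual simplicial signs, give an exact sequence
$$
0\to C^\infty(Y_\Delta)\to\cdots\to\bigoplus_{\vert I\vert=1}C^\infty(Y_I)\to C^\infty(Y_\emptyset)\to\St\to0 .
$$
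\end{theorem}

Write $\DD(Y)$ for the space of smooth compactly supported measures on an $F$-manifold $Y$. Taking contragredients, we get an exact sequence
\begin{equation}\label{res}
0\to\St\to\DD(Y_\emptyset)\to\bigoplus_{\vert I\vert=1}\DD(Y_I)\to\cdots\to\DD(Y_\Delta)\to0
\end{equation}
whose differentials are signed sums of push-forward maps.

For a Lie group $R$ over $F$, let $\delta_R(r)$ be the absolute value of the determinant of $r$ on the Lie algebra of $R$. Let $\ind$ denote unnormalized compact induction. Then $C^\infty(Y_I)=\ind_Q^G1$ and $\DD(Y_I)=\ind_Q^G\delta_Q$ for $Q\in Y_I$.
\medskip

We denote by $H_j(R,-)$ the left derived functors of coinvariants on smooth representations of $R$. Thus $\Ext^j_H(V,\chi)$ is the dual of $H_j(H,V\otimes\chi^{-1})$. We use the Hochschild--Serre spectral sequence and the following standard facts (\cite{Ca}, Appendix; \cite{BD}).
\medskip

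-- If $R$ is an increasing union of compact subgroups, then $H_j(R,-)=0$ for $j>0$.
\smallskip

-- If a central element of $R$ acts on $V$ by a scalar $\neq1$, then $H_*(R,V)=0$.
\smallskip

-- (Shapiro's lemma.) For a closed Lie subgroup $R$ of the unimodular group $H$ and a smooth character $\psi$ of $R$,
\begin{equation}\label{shapiro}
H_j\big(H,(\ind_R^H\psi)\otimes\chi^{-1}\big)=H_j(R,\psi\,\delta_R^{-1}\chi^{-1}).
\end{equation}

\noi In particular $H_j(H,\DD(H/R)\otimes\chi^{-1})=H_j(R,\chi^{-1})$. This identification is natural in $R$, since $\DD(H/R)$ is the space of $R$-coinvariants of $\DD(H)$. Thus for $R'\subset R$, push-forward along $H/R'\to H/R$ induces the natural map $H_j(R',\chi^{-1})\to H_j(R,\chi^{-1})$.

\begin{lemma}\label{red}
Let $\bL$ be a smooth affine $F$-group with $\bL^\circ$ reductive. Let $\bA$ be the maximal split central torus of $\bL^\circ$, and $\afr=X_*(\bA)\otimes\CC$. If $L$ is open of finite index in $\bL(F)$ and $\psi$ is a smooth character of $L$, then
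$$
H_j(L,\psi)\simeq\big({\textstyle\bigwedge^j}\afr\otimes\psi\big)_L .
$$
\end{lemma}

\noi {\it Proof}. For a suitable $n\geqslant1$, the lattice $\Lambda=\{\nu(\pi_F)^n\,;\,\nu\in X_*(\bA)\}$ is a discrete normal subgroup of $L$. If $\psi$ is non-trivial on $\Lambda$, both sides vanish. Otherwise $H_j(\Lambda,\psi)=W_j:=\bigwedge^j\afr\otimes\psi$, and it suffices to show that $H_i(L/\Lambda,W_j)=0$ for $i>0$.

Let $L'$ be the kernel of the action of $L\cap\bL^\circ(F)$ on $\bigoplus_jW_j$. It is open and normal in $L$. Any element of a root subgroup of $\bL^\circ(F)$ can be conjugated arbitrarily close to $1$ by elements of $L$. So $L'$ contains the group $L^+$ generated by the root subgroups.

A closed chamber $\overline C$ of the reduced Bruhat--Tits building $X$ of $\bL^\circ$ is a strict fundamental domain for $L^+$, and its stabilizer is compact modulo $\Lambda$. Hence $L'$ has finite index in $L$, and we are reduced to showing that $H_i(L'/\Lambda,\CC)=0$ for $i>0$. The group $L'/\Lambda$ acts properly on the contractible complex $X$, so its homology is that of the space $L'\backslash X$. This space is the quotient of $\overline C$ by a finite group of affine maps, and is contractible. $\square$

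\section{Some geometric lemmas}

Fix $Q\in Y_I$ and $\lambda$ as in Lemma \ref{basic}. Let $\gfr(a,b)$ be the subspace of $\gfr$ on which $\lambda$ has weight $a$ and $\theta\lambda$ has weight $b$. Then
\begin{equation}\label{sym}
\dim\gfr(a,b)=\dim\gfr(b,a)=\dim\gfr(-a,-b).
\end{equation}
The cocharacter $\mu=\lambda+\theta\lambda$ is fixed by $\theta$ and has weight $a+b$ on $\gfr(a,b)$.

The smooth connected group $\bB=\bQ\cap\theta\bQ$ has Lie algebra $\bigoplus_{a,b\geqslant0}\gfr(a,b)$. By \cite{CGP}, 2.1.8, it has the $\theta$-stable decomposition
$$
\bB=\bM\ltimes\bU,\qquad\bM=\bM(\lambda)\cap\bM(\theta\lambda),\qquad\bU=\bB\cap\bU(\mu).
$$
We put
$$
R=H\cap Q=H\cap B,\qquad L=H\cap M,\qquad t=\mu(\pi_F)^n,
$$
where $n\geqslant1$ is chosen so that $t\in H$. Then $R$ is the stabilizer of $Q$ in $H$, its Lie algebra is $\qfr\cap\hfr$, and $t$ is central in $L$.

\begin{lemma}\label{stab}
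We have $R=L\ltimes U^\theta$. For every smooth character $\psi$ of $R$, the map $H_*(L,\psi)\to H_*(R,\psi)$ is bijective. Both sides vanish if $\psi(t)\neq1$.
\end{lemma}

\noi {\it Proof}. For $u\in U^\theta$, the sequence $t^kut^{-k}$ tends to $1$ in $G^\theta$. Hence $u\in H$ and $\psi(u)=1$. As $B^\theta=M^\theta\ltimes U^\theta$, the first claim follows. The second holds because $U^\theta$ is an increasing union of compact subgroups, and the third because $t$ is central in $L$. $\square$
\bigskip

Call $Q$ {\it transverse} if $\qfr+\theta\qfr=\gfr$. By (\ref{sym}), this means that $\gfr(a,b)=0$ whenever $ab>0$. Transversality is a Zariski open condition, and it is inherited by larger parabolic subgroups. Every $\theta$-split parabolic subgroup is transverse. Let $Y_I^\circ$ be the $H$-stable open set of transverse elements of $Y_I$.

\begin{lemma}\label{weight}
{\rm (i)} If $\qfr+\hfr=\gfr$, the $H$-orbit of $Q$ is open and $\delta_Q=\delta_R$ on $R$. If not, $\delta_Q(t)\neq\delta_R(t)$.

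{\rm (ii)} If $Y_\emptyset^\circ$ is non-empty, then $\qfr+\hfr=\gfr$ if and only if $Q$ is transverse.
\end{lemma}

\noi {\it Proof}. Since $G$ and $H$ are unimodular, for $r\in R$ we have
$$
\delta_Q(r)\delta_R(r)^{-1}=\big\vert\det\big(r\,;(\qfr+\hfr)/\hfr\big)\big\vert=\big\vert\det\big(r\,;\gfr/(\qfr+\hfr)\big)\big\vert^{-1}.
$$
The identity $\theta x=(x+\theta x)-x$ shows that $\qfr+\theta\qfr\subset\qfr+\hfr$. So $\gfr/(\qfr+\hfr)$ is a quotient of $\bigoplus_{a,b<0}\gfr(a,b)$, on which all the weights of $\mu$ are negative. If this quotient is zero, the orbit map $H\to Y_I$ is a submersion. This proves (i) and the ``if'' part of (ii).

If $Y_\emptyset^\circ$ is non-empty, then $Y_I^\circ$ is non-empty, hence dense in $Y_I$. An open orbit must meet it, and so lies in it. $\square$

\begin{lemma}\label{retract}
Put $I^\flat=I\cap\iota I$ and suppose that $Q$ is transverse.

{\rm (i)} If $\iota I=I$, then $Q$ is $\theta$-split.

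{\rm (ii)} The fibre of $Y^\circ_{I^\flat}\to Y^\circ_I$ over $Q$ is a single $R$-orbit, isomorphic to $R/L$.
\end{lemma}

\noi {\it Proof}. Let $\bQ'=\bP(\lambda-\theta\lambda)$. It is opposite to $\theta\bQ'=\bP(\theta\lambda-\lambda)$. For a non-zero $\gfr(a,b)$ we have $ab\leqslant0$. So $a\geqslant b$ is equivalent to $a\geqslant0\geqslant b$, and $a=b$ is equivalent to $a=b=0$. It follows that
$$
\bQ'=\bQ\cap\bP(-\theta\lambda),\qquad\bQ'\cap\theta\bQ'=\bM .
$$
Since $\bP(-\theta\lambda)$ has type $\iota I$, the type of $\bQ'$ is $I^\flat$. If $\iota I=I$ we get $\bQ'=\bQ$, which proves (i).

Consider the set of pairs $(Q_1,Q_2)$ of opposite parabolic subgroups with $Q_1$ of type $I^\flat$, $Q_1\subset Q$ and $Q_2\subset\theta Q$. Such a pair is of the form $g\cdot(Q',\theta Q')$ with $g\in G$. A parabolic subgroup lies in at most one parabolic subgroup of a given type, so $g$ normalizes $Q$ and $\theta Q$. Our set is therefore $B/M\simeq U$.

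Under this bijection, the involution $(Q_1,Q_2)\mapsto(\theta Q_2,\theta Q_1)$ becomes $u\mapsto\theta(u)$. By (i) applied to $I^\flat$, its fixed points correspond to the points of the fibre. The fibre is thus $U^\theta\cdot Q'$, and the stabilizer of $Q'$ in $H$ is $L$. $\square$

\begin{lemma}\label{rank}
If $Q$ is $\theta$-split, then $\dim\afr_L\leqslant\vert I\vert+p(I)$. If moreover $p(I)>0$, then $e(L,\chi)=0$ for all $\chi$.
\end{lemma}

\noi {\it Proof}. Let $\afr_M$ and $\afr_G$ be the complexified cocharacter spaces of the maximal split central tori of $\bM$ and $\bG$. The quotient $\afr_M/\afr_G$ has a basis of fundamental coweights of $\bQ$, indexed by $\Delta\setminus I$, and $-\theta$ permutes this basis according to $\iota$. As $\afr_G^\theta=0$, we get $\dim\afr_M^\theta=p(I)$.

The projection $\bM\to\bM/\bM^\der$ induces a map $\afr_L\to\afr_M^\theta$. Its kernel comes from a split torus of $\bM^\der$, so has dimension at most $\vert I\vert$. This gives the inequality.

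Finally, $\afr_M^\theta$ is a subspace of $\afr_L$ on which $L$ acts trivially. If it is non-zero, write $\afr_L=\CC\oplus\afr'$ as a representation of $L$. Then $\bigwedge^j\afr_L=\bigwedge^j\afr'\oplus\bigwedge^{j-1}\afr'$, and the sum defining $e(L,\chi)$ telescopes to $0$. $\square$

\begin{lemma}\label{nonqs}
If $\delta_R(t)=1$ for some minimal parabolic subgroup $Q$, then some minimal parabolic subgroup is $\theta$-split.
\end{lemma}

\noi {\it Proof}. Let $Q$ be minimal, and let $\nfr$ be the Lie algebra of its unipotent radical. Every split torus of $\bM(\lambda)$ is central, so $\theta\lambda$ is central in $\bM(\lambda)$. Hence $\gfr(0,b)=\gfr(b,0)=0$ for $b\neq0$. It follows that $\ufr=\nfr\cap\theta\nfr$ and $\ufr^\theta=\nfr\cap\hfr$. Thus $\delta_R(t)=1$ is equivalent to $\nfr\cap\hfr=0$, a Zariski open condition on $Q$.

The condition $\qfr+\hfr=\gfr$ is also Zariski open. It holds for some $Q$, because the finitely many immersed submanifolds $H/R$ covering $Y_\emptyset$ cannot all have dimension less than $\dim Y_\emptyset$. We may therefore choose $Q$ satisfying both conditions. By Lemma \ref{weight}(i) we then have $\delta_Q(t)=1$, that is
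$$
\sum_{a>0,\ b\neq0}(a+b)\dim\gfr(a,b)=0 .
$$
By (\ref{sym}), the terms with $b<0$ cancel under $(a,b)\mapsto(-b,-a)$. So $\gfr(a,b)=0$ for $a,b>0$. Thus $Q$ is transverse, and it is $\theta$-split by Lemma \ref{retract}(i). $\square$

\section{The multiplicity formula}

In this section we prove Theorem 2. There are finitely many $H$-orbits in $Y_I$. So, by \cite{BZ}, \S1, the restriction of $\ind_Q^G\psi$ to $H$ has a finite filtration by supports, whose graded pieces are indexed by the orbits. The piece attached to the orbit of $Q$ is $\ind_R^H(\psi_{\vert R})$.
\bigskip

\noi {\it Proof of} (a). By Lemma \ref{nonqs} and the unitarity of $\chi$, we have $\delta_R(t)\chi(t)\neq1$ for every minimal $Q$. By (\ref{shapiro}) and Lemma \ref{stab}, no orbit contributes to $H_0(H,C^\infty(Y_\emptyset)\otimes\chi^{-1})$. This space is therefore zero. Since $\St$ is a quotient of $C^\infty(Y_\emptyset)$, we get $m(H,\chi)=0$. $\square$
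\bigskip

From now on we assume that some minimal parabolic subgroup is $\theta$-split. Set
$$
h_j(I)=H_j\big(H,\DD(Y_I)\otimes\chi^{-1}\big).
$$

\begin{proposition}\label{terms}
{\rm (i)} For every $I$, push-forward induces an isomorphism $h_j(I^\flat)\to h_j(I)$.

{\rm (ii)} If $\iota I=I$, then
$$
h_j(I)\simeq\bigoplus_Q\big({\textstyle\bigwedge^j}\afr_L\otimes\chi^{-1}\big)_L ,
$$
the sum being over the $H$-classes of $\theta$-split parabolic subgroups of type $I$. In particular $h_j(I)$ is finite dimensional, and it is zero for $j>\vert I\vert+p(I)$.
\end{proposition}

\noi {\it Proof}. By (\ref{shapiro}), the graded piece of $\DD(Y_I)\otimes\chi^{-1}$ attached to the orbit of $Q$ has homology $H_*(R,\delta_Q\delta_R^{-1}\chi^{-1})$. If $Q$ is not transverse, Lemma \ref{weight} shows that the value of this character at $t$ does not have modulus $1$. The homology then vanishes by Lemma \ref{stab}. So the inclusion $\DD(Y_I^\circ)\subset\DD(Y_I)$ induces an isomorphism on homology. All orbits in $Y_I^\circ$ are open, whence
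$$
h_j(I)=\bigoplus_{Q\in H\backslash Y_I^\circ}H_j(R,\chi^{-1}).
$$
Part (ii) now follows from Lemmas \ref{retract}(i), \ref{red} and \ref{rank}.

Push-forward maps $\DD(Y^\circ_{I^\flat})$ to $\DD(Y_I^\circ)$. By Lemma \ref{retract}(ii), the map $Y^\circ_{I^\flat}\to Y_I^\circ$ is a disjoint union of projections $H/L\to H/R$, one for each orbit in $Y_I^\circ$. So the map in (i) is the direct sum of the maps $H_j(L,\chi^{-1})\to H_j(R,\chi^{-1})$. These are bijective by Lemma \ref{stab}. $\square$
\bigskip

\noi {\it Proof of} (b). The finite resolution (\ref{res}) gives a convergent spectral sequence
$$
E_1^{k,j}=\bigoplus_{\vert I\vert=k}h_j(I)\ \Longrightarrow\ H_{j-k}(H,\St\otimes\chi^{-1}).
$$
Its first page has finite total dimension, and its first differential is the signed sum of the push-forward maps.

Fix $j$. If $I\subset I'$ then $I^\flat\subset I'^\flat$, so the complex $E_1^{\bullet,j}$ is filtered by $\vert I^\flat\vert$. The associated graded complex is a direct sum, over the $\iota$-stable subsets $A$ of $\Delta$, of complexes
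$$
K_A=\bigoplus_{I^\flat=A}h_j(I).
$$
The sets $I$ occurring here are the $A\cup S$, where $S$ contains no fixed point of $\iota$ and at most one element from each of the $p(A)$ two-element orbits in $\Delta\setminus A$. These sets $S$ are the faces, the empty one included, of the join of $p(A)$ copies of the $0$-sphere. This join is a sphere of dimension $p(A)-1$.

By Proposition \ref{terms}(i), every term of $K_A$ is identified with $h_j(A)$, compatibly with push-forward. Hence $K_A$ is, up to a shift, the augmented cochain complex of that sphere with coefficients in $h_j(A)$. Its cohomology is one copy of $h_j(A)$, placed in degree $k=\vert A\vert+p(A)$.

By Proposition \ref{terms}(ii), this copy is zero when $j>k$. Therefore $E_2^{k,j}=0$ for $j>k$, and $H_i(H,\St\otimes\chi^{-1})=0$ for $i>0$. This is the stated vanishing of Ext groups.

There is no homology in negative degree, so $m(H,\chi)$ is the Euler characteristic of the spectral sequence:
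\begin{align*}
m(H,\chi)&=\sum_{A=\iota A}(-1)^{\vert A\vert+p(A)}\sum_j(-1)^j\dim h_j(A)\\
&=\sum_{A=\iota A}(-1)^{\vert A\vert+p(A)}\sum_{Q\in H\backslash Y_A^\circ}e(H\cap Q,\chi).
\end{align*}
The terms with $p(A)>0$ vanish by Lemma \ref{rank}. The sign may therefore be replaced by $(-1)^{\vert A\vert}=(-1)^{r(Q)}$. $\square$

\section{Multiplicity $1$ for Galois pairs}

We now prove Theorem 1. The groups $\bH$, $\bH_\rsc$ and $\bH_\ad$ have the same flag varieties, so $\St$ comes from a representation of $\bH_\ad(E)$. We put $H_\ad=\bH_\ad(F)$.

Galois pairs always fall under Theorem 2(b). Indeed, if $\bQ$ is a minimal parabolic subgroup of $\bH_E$, so is $\theta\bQ$, and it is conjugate to a subgroup opposite to $\bQ$. Over a separable closure, $\Res_{E/F}(\bH_E/\bQ)$ is the product of $\bH/\bQ$ and $\bH/\theta\bQ$, and the opposite pairs form a non-empty open subset. This subset is defined over $F$, so it has $F$-points.
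\medskip

We first recall the definition of $\omega$. Let $\Gamma_E\subset\Gamma_F$ be the absolute Galois groups, and $\varepsilon$ the character of $\Gamma_F$ with kernel $\Gamma_E$. Let $\bS$ be the norm one torus of $E/F$, so that
$$
H^1(F,\bS)=F^\times/N_{E/F}E^\times=\{\pm1\}.
$$
Let $\bZ$ be the scheme-theoretic centre of $\bH_\rsc$; its cohomology is taken in the flat topology. An element $x\in X^*(\bZ)$ with $\gamma x=\varepsilon(\gamma)x$ for all $\gamma\in\Gamma_F$ is an $F$-homomorphism $\bZ\to\bS$. It defines a character
$$
s_x:\ H_\ad\lra H^1(F,\bZ)\lra H^1(F,\bS)=\{\pm1\},
$$
which is trivial on the image of $H_\rsc$. We have $s_{x+y}=s_xs_y$.

The half-sum $\rho$ of the positive roots restricts to a homomorphism $\bZ\to\boldsymbol\mu_2\subset\bS$. Prasad's character \cite{Pr2} is $\omega=s_\rho$, pulled back to $H$. Equivalently, it is the composite of the map to $H^1(F,\boldsymbol\mu_2)=F^\times/F^{\times2}$ with the quadratic character of $E/F$. For split $\bH$, its restriction to a maximal split torus is that quadratic character composed with $2\rho$, as in \cite{C2}, \S3.
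\medskip

Let $\Pi$ be the set of absolute simple roots of $\bH_\rsc$, with its usual action of $\Gamma_F$, and let $\varpi_a$ $(a\in\Pi)$ be the fundamental weights. Let $w_0$ be the longest element of the Weyl group. We twist the action by setting
$$
\gamma\star a=\gamma a\quad(\gamma\in\Gamma_E),\qquad\gamma\star a=-w_0\gamma a\quad(\gamma\notin\Gamma_E).
$$
A $\star$-orbit is either a single $\Gamma_E$-orbit, in which case we call it {\it inert}, or a union of two.

Let $\Pi_0\subset\Pi$ correspond to the anisotropic kernel of $\bH_E$. Then $\Delta$ is the set of $\Gamma_E$-orbits in $\Pi\setminus\Pi_0$, and $\iota$ is induced by the $\star$-action. Let $J$ be the set of fixed points of $\iota$ in $\Delta$. By Proposition \ref{aniso} of the appendix, $\Pi_0$ contains no inert orbit. So $J$ is the set of all inert orbits.

For a $\star$-orbit $O$, put $\varpi_O=\sum_{a\in O}\varpi_a$. As $w_0$ acts trivially on $X^*(\bZ)$, we have $\gamma\varpi_O=\varepsilon(\gamma)\varpi_O$ on $\bZ$. We write $s_O$ for the character $s_{\varpi_O}$.

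\begin{lemma}\label{omega}
We have $\omega=\prod_{\alpha\in J}s_\alpha$.
\end{lemma}

\noi {\it Proof}. Since $\rho=\sum_O\varpi_O$, it suffices to show that $s_O=1$ when $O$ is not inert. Let $x$ be the sum of the $\varpi_a$ over one of the two $\Gamma_E$-orbits in $O$. On $\bZ$ we have $\varpi_O=x-\gamma x$, for any $\gamma\notin\Gamma_E$. So $\varpi_O:\bZ\to\bS$ factors through $\Res_{E/F}\mathbf G_m$, whose $H^1$ is trivial. $\square$

\begin{lemma}\label{orbits}
Let $J'\subset J$ and $I=\Delta\setminus J'$. Then $\afr_L=0$ for all $Q\in Y_I^\circ$. There is a bijection
$$
H_\rsc\backslash Y_I^\circ\simeq\{\pm1\}^{J'}
$$
under which $h\in H_\ad$ acts as multiplication by $(s_\alpha(h))_{\alpha\in J'}$.
\end{lemma}

\noi {\it Proof}. Fix $Q\in Y_I^\circ$, viewed as a parabolic subgroup of $(\bH_\rsc)_E$. Let $\bL\subset\bH_\rsc$ be the $F$-form of $\bQ\cap\theta\bQ$. Over $E$, the variety $\bH_\rsc/\bL$ classifies pairs $(\bQ_1,\bQ_2)$ of opposite parabolic subgroups with $\bQ_1$ conjugate to $\bQ$. Galois conjugation acts on it by $(\bQ_1,\bQ_2)\mapsto(\theta\bQ_2,\theta\bQ_1)$. Hence $Y_I^\circ=(\bH_\rsc/\bL)(F)$.

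Simply connected semisimple groups over $F$ have trivial $H^1$ (\cite{BT}, 4.7). So $H_\rsc\backslash Y_I^\circ=H^1(F,\bL)$.

The group $\bL^\der$ is simply connected. Put $\bT=\bL/\bL^\der$. The map $H^1(F,\bL)\to H^1(F,\bT)$ is injective, by the same vanishing theorem applied to the twists of $\bL^\der$. To see that it is surjective, choose an anisotropic maximal torus $\bT'$ of $\bL^\der$ (\cite{De}, \S2.4). Its centralizer in $\bL$ is an extension of $\bT$ by $\bT'$, and $H^2(F,\bT')=0$ by Tate--Nakayama duality. Thus
$$
H_\rsc\backslash Y_I^\circ=H^1(F,\bT).
$$

The lattice $X^*(\bT)$ has a basis formed by the fundamental characters $\varpi_a$ of $\bQ$, with $a$ in the union of the orbits $\alpha\in J'$. The elements of $\Gamma_E$ preserve $\bQ$, and the other elements of $\Gamma_F$ send it to the opposite subgroup. Therefore $\gamma\varpi_a=\varepsilon(\gamma)\varpi_{\gamma\star a}$, and
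$$
\bT=\prod_{\alpha\in J'}\Res_{K_\alpha/F}(\bS_{K_\alpha}).
$$
Here $K_\alpha$ is the fixed field of the $\star$-stabilizer of a point of $\alpha$. It does not contain $E$, because $\alpha$ is inert. So $\bT$ is anisotropic, and $\afr_L=0$.

On the factor indexed by $\alpha$, the homomorphism $\varpi_\alpha:\bT\to\bS$ is the norm. It induces on $H^1$ the map
$$
N_{K_\alpha/F}:\ K_\alpha^\times/N(K_\alpha E)^\times\lra F^\times/NE^\times ,
$$
which is bijective by local class field theory. The $\varpi_\alpha$ therefore identify $H^1(F,\bT)$ with $\{\pm1\}^{J'}$.

The class attached to $y\in Y_I^\circ$ is that of the fibre over $y$ of the $\bT$-torsor $\bH_\rsc/\bL^\der\to\bH_\rsc/\bL$. The preimage in $\bH_\rsc$ of $h\in H_\ad$ is a $\bZ$-torsor. Left multiplication identifies its contracted product with the fibre over $y$ with the fibre over $hy$. So $h$ multiplies the class of $y$ by the image of $h$ under $H_\ad\to H^1(F,\bZ)\to H^1(F,\bT)$. This image is $(s_\alpha(h))_\alpha$. $\square$
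\bigskip

\noi {\it Proof of Theorem} 1. By Lemma \ref{rank}, only the types $I=\Delta\setminus J'$ with $J'\subset J$ contribute to the formula of Theorem 2. Since $\vert\Delta\setminus J\vert$ is even, such a type has sign $(-1)^{\vert J\setminus J'\vert}$. By Lemma \ref{orbits}, the term $e(L,\chi)$ is then $1$ or $0$ according as $\chi_{\vert L}$ is trivial or not.

Theorem 2, applied to $\bH_\rsc$ and the trivial character, gives the vanishing of the higher Ext groups and
$$
\dim\Hom_{H_\rsc}(\St,\CC)=\sum_{J'\subset J}(-1)^{\vert J\setminus J'\vert}\,2^{\vert J'\vert}=1 .
$$

Next we apply Theorem 2 to $\bH_\ad$ and $\omega$. The stabilizer in $H_\ad$ of the $H_\rsc$-orbit of $Q$ is generated by the stabilizer of $Q$ and the image of $H_\rsc$, and $\omega$ is trivial on that image. So the number of $H_\ad$-orbits in $Y_I^\circ$ whose stabilizer lies in $\ker\omega$ equals the multiplicity of $\omega$ in the permutation representation $\CC[H_\rsc\backslash Y_I^\circ]$. By Lemma \ref{orbits}, this representation is $\bigotimes_{\alpha\in J'}(1\oplus s_\alpha)$. Hence $m(H_\ad,\omega)$ is the multiplicity of $\omega$ in the virtual representation
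$$
\sum_{J'\subset J}(-1)^{\vert J\setminus J'\vert}\prod_{\alpha\in J'}(1+s_\alpha)=\prod_{\alpha\in J}s_\alpha .
$$
By Lemma \ref{omega}, this multiplicity is $1$.

Thus the line $\Hom_{H_\rsc}(\St,\CC)$ is spanned by an $(H_\ad,\omega)$-equivariant form. If $\chi$ is a character of $H$ trivial on the image of $H_\rsc$, then $\Hom_H(\St,\chi)$ is contained in this line. It is non-zero exactly when $\chi=\omega$. $\square$
\bigskip

\noi {\it Remark}. Let $q$ be the cardinality of the residue field of $F$. Suppose that $q$ is odd, $E/F$ is ramified, and $H={\rm SL}_1(D)$ for a quaternion division algebra $D$. Reduction modulo the maximal ideal of $D$ maps $H$ onto a cyclic group of order $q+1$. There are two classes of $\theta$-split Borel subgroups. Their stabilizers are norm one groups of copies of $E$, and so reduce to $\{\pm1\}$. If $\chi$ is a non-trivial character of the cyclic group which is trivial on $-1$, Theorem 2 gives $m(H,\chi)=2$. The condition on $\chi$ in Theorem 1 is therefore needed.

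\section{Orthogonal groups}

We prove Corollary 3. Let $V$ be a non-degenerate quadratic space of dimension $n$, let $G={\rm GL}(V)$, and let $\theta(g)$ be the inverse of the adjoint of $g$. We take $H=G^\theta={\rm O}(V)$.

The stabilizer of a flag is $\theta$-split exactly when all the members of the flag are non-degenerate. So the $\theta$-split parabolic subgroups correspond to the ordered decompositions $V=V_1\perp\cdots\perp V_k$ with $V_i\neq0$. For such a decomposition, $r(Q)=n-k$ and $L=\prod_i{\rm O}(V_i)$. Since $V$ has an orthogonal basis, Theorem 2(b) applies.

The space $\afr_L$ has one basis vector for each $V_i$ which is a hyperbolic plane. A reflection of such a $V_i$ changes the sign of this vector and fixes the others. Hence $\bigwedge^j\afr_L$ has no non-zero invariant vector for $j>0$, and $e(L,1)=1$. By Witt's theorem, the $H$-class of a decomposition is determined by the isometry classes of the $V_i$. We obtain the following formula for each $V$.

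\begin{proposition}
Let $c_k(V)$ be the number of sequences of $k$ isometry classes of non-zero quadratic spaces whose orthogonal sum is isometric to $V$. Then
$$
m({\rm O}(V),1)=\sum_{k=1}^n(-1)^{n-k}c_k(V).
$$
\end{proposition}

Let $a_n$ be the number of isometry classes in dimension $n$. We have $a_1=N$, $a_2=2N-1$, and $a_n=2N$ for $n\geqslant3$ (\cite{OM}, \S63). Summing the proposition over all $V$ gives
$$
1+\sum_{n\geqslant1}m_nx^n=\Big(1+\sum_{n\geqslant1}a_n(-x)^n\Big)^{-1}.
$$
The series in parentheses is
$$
1-Nx+(2N-1)x^2-\frac{2Nx^3}{1+x}=\frac{(1-x)\big(1-(N-2)x+x^2\big)}{1+x}\ ,
$$
and Corollary 3 follows. $\square$

\appendix
\section{A result on anisotropic kernels}

We keep the notation of \S5. We use the classification of anisotropic groups (\cite{BT}, \S4): a simply connected, absolutely almost simple, anisotropic group over a non-archimedean local field is ${\rm SL}_1(D)$ for a central division algebra $D$.

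\begin{proposition}\label{aniso}
The set $\Pi_0$ contains no inert orbit.
\end{proposition}

\noi {\it Proof}. Let $\bQ$ be a $\theta$-split minimal parabolic subgroup of $(\bH_\rsc)_E$, and let $\bL$ be the $F$-form of $\bQ\cap\theta\bQ$. Then $\bL^\der$ is simply connected and remains anisotropic over $E$. Over a separable closure, choose a maximal torus and a Borel subgroup of $\bL$. Order the roots of $\bH_\rsc$ so that those of this Borel subgroup and those of the unipotent radical of $\bQ$ are positive. Then $\Pi_0$ is the set of simple roots of $\bL$.

We claim that the $\star$-actions on $\Pi_0$ defined by $\bH_\rsc$ and by $\bL$ agree. Let $\gamma_H$ and $\gamma_L$ be the usual actions of $\gamma\in\Gamma_F$ on characters attached to the two based root data. They differ by an element of the Weyl group of $\bH_\rsc$. If $\gamma\in\Gamma_E$, both preserve the positive roots, so they are equal.

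If $\gamma\notin\Gamma_E$, then $\gamma_L$ preserves the positive roots of $\bL$ and makes all the other positive roots negative. Let $w_L$ be the longest element of the Weyl group of $\bL$. Then $-w_L\gamma_L$ preserves the positive roots of $\bH_\rsc$, and hence equals $-w_0\gamma_H$. This proves the claim.

Suppose that $a\in\Pi_0$ lies in an inert orbit. Then $\gamma\star a=a$ for some $\gamma\notin\Gamma_E$. Let $\Gamma_K$ be the stabilizer of the component of $\Pi_0$ containing $a$. The corresponding $F$-simple factor of $\bL^\der$ is $\Res_{K/F}\bL'$, with $\bL'$ absolutely almost simple. Since $\gamma\in\Gamma_K$, the extension $KE/K$ is quadratic, and $\bL'$ is anisotropic over $KE$.

In particular $\bL'={\rm SL}_1(D)$, where $D$ is a central division algebra over $K$ of some degree $d\geqslant2$. This group is of inner type, so the $\star$-action of $\gamma$ on its diagram $A_{d-1}$ is the opposition involution. As this involution fixes $a$, the degree $d$ is even. But then $D\otimes_KKE$ has index $d/2$, so $\bL'$ is isotropic over $KE$. This is a contradiction. $\square$

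\begin{thebibliography}{CGP}

\bibitem[AR]{AR} U.~K. Anandavardhanan and C.~S. Rajan, {\it Distinguished representations, base change, and reducibility for unitary groups}, Int. Math. Res. Not. 2005.

\bibitem[BC]{BC} P. Broussous, with an appendix by F. Court\`es, {\it Distinction of the Steinberg representation}, Int. Math. Res. Not. 2014; arXiv:1208.3332.

\bibitem[BD]{BD} P. Blanc and P. Delorme, {\it Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008).

\bibitem[BP]{BP} R. Beuzart-Plessis, {\it On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018); arXiv:1707.06495.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, {\it Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976).

\bibitem[BT]{BT} F. Bruhat and J. Tits, {\it Groupes alg\'ebriques sur un corps local. Chapitre III}, J. Fac. Sci. Univ. Tokyo Sect. IA 34 (1987).

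\bibitem[BW]{BW} A. Borel and N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, {\it Representations of the group ${\rm GL}(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[Ca]{Ca} W. Casselman, {\it A new non-unitarity argument for $p$-adic representations}, J. Fac. Sci. Univ. Tokyo Sect. IA 28 (1981).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, {\it Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[C1]{C1} F. Court\`es, {\it Distinction of the Steinberg representation II: an equality of characters}, Forum Math. 27 (2015).

\bibitem[C2]{C2} F. Court\`es, {\it Distinction of the Steinberg representation III: the tamely ramified case}, arXiv:1408.6656.

\bibitem[Da]{Da} J.-F. Dat, {\it Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

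\bibitem[De]{De} S. DeBacker, {\it Parameterizing conjugacy classes of maximal unramified tori via Bruhat--Tits theory}, Michigan Math. J. 54 (2006).

\bibitem[HW]{HW} A.~G. Helminck and S.~P. Wang, {\it On rationality properties of involutions of reductive groups}, Adv. Math. 99 (1993).

\bibitem[Ma]{Ma} N. Matringe, {\it Distinction of the Steinberg representation for inner forms of ${\rm GL}(n)$}, arXiv:1602.05101.

\bibitem[OM]{OM} O.~T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

\bibitem[Or]{Or} S. Orlik, {\it On extensions of generalized Steinberg representations}, J. Algebra 293 (2005).

\bibitem[Pr1]{Pr1} D. Prasad, {\it On a conjecture of Jacquet about distinguished representations of ${\rm GL}(2)$}, Duke Math. J. 109 (2001).

\bibitem[Pr2]{Pr2} D. Prasad, {\it A `relative' local Langlands correspondence}, arXiv:1512.04347.

\bibitem[Pr3]{Pr3} D. Prasad, {\it Generic representations for symmetric spaces}, arXiv:1802.01397.

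\bibitem[Se]{Se} J.-P. Serre, {\it Galois cohomology}, Springer, 1997.

\bibitem[Sh]{Sh} G. Shtotland, {\it Distinction of the Steinberg representation and the dual group of a symmetric space}, arXiv:2501.01701.

\bibitem[WZ]{WZ} C. Wang and J. Zou, {\it Distinction of the Steinberg representation with respect to a symmetric pair}, arXiv:2410.03247.

\bibitem[Y]{Y} C. Yang, {\it Ext-distinction for $p$-adic symmetric spaces}, arXiv:2312.10974.

\end{thebibliography}

\end{document}
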